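# Classification of singularities of the Kovalevskaya top in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $n$-dimensional Kovalevskaya top in $n-1$ constant fields, an integrable system with $n(n-1)/2$ degrees of freedom. Ryabov and Kharlamov classified its non-degenerate singularities for $n=3$. We do so for every $n$. A necessary and sufficient condition for non-degeneracy of a critical point, its rank and its type are expressed through a plane curve of degree $n-1$. The types of all equilibria and of the plane pendulum motions are computed. The singularities at the leaves through the $2^{n-1}$ equilibria are described as almost direct products of the atoms $A$, $B$, $C_2$, and are shown to be pairwise inequivalent.

## 1. Introduction

Let $n\ge3$ and $q=n-1$. The $n$-dimensional Kovalevskaya top in $q$ constant fields obeys the equations [3, 4]
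$$
\dot M=[M,\Omega]+\Gamma E^T-E\Gamma^T,\qquad \dot\Gamma=-\Omega\Gamma,\qquad \Omega=M+E\widetilde ME^T,\quad \widetilde M=E^TME. \tag{1.1}
$$
Here $M\in so(n)$ is the angular momentum. The columns of the $n\times q$ matrix $\Gamma$ are the field vectors in the body frame, and $E$ is the $n\times q$ matrix with columns $e_1,\dots,e_q$. A simultaneous rotation of the fields and of the equatorial axes makes $\Gamma^T\Gamma$ diagonal. We consider the generic case
$$
\Gamma^T\Gamma=\operatorname{diag}(a_1^2,\dots,a_q^2),\qquad a_1>\dots>a_q>0. \tag{1.2}
$$
These relations define the phase space $\mathcal P\cong T^*SO(n)$ of dimension $2N$, where $N=n(n-1)/2$.

Put $\langle U,V\rangle=-\frac12\operatorname{tr}UV$. The Lie–Poisson structure assigns to the covector $\langle\omega,dM\rangle+\operatorname{tr}(V^Td\Gamma)$ the Hamiltonian vector
$$
\dot M=[M,\omega]+V\Gamma^T-\Gamma V^T,\qquad \dot\Gamma=-\omega\Gamma, \tag{1.3}
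$$
and (1.1) has the Hamiltonian
$$
H=\tfrac12\langle M,M\rangle+\tfrac12\langle\widetilde M,\widetilde M\rangle-\operatorname{tr}E^T\Gamma .
$$

For $n=3$, after rescaling $M$ and time by $\sqrt2$, this is the Kovalevskaya top in a double field, introduced by Bogoyavlensky [2]. Its critical set was found by Kharlamov [5]. Ryabov and Kharlamov [1] determined the types of its non-degenerate critical points and the neighbourhoods of the leaves through its four equilibria. The topological atlas was built in [6], and the types for the three-dimensional gyrostat were computed in [7]. These works rest on explicit descriptions of the critical subsystems in dimension three.

Izosimov [8] proved that, for matrix polynomials in $gl_m$ whose leading coefficient has simple spectrum, all singular points over a nodal spectral curve are non-degenerate. He also read their types off the nodes. As he points out, this does not directly cover systems on twisted loop algebras, such as the Kovalevskaya top. For (1.1), moreover, the leading coefficient has multiple eigenvalues and the characteristic curve is always reducible. We borrow from [8] the notion of an essential point and the idea of computing the rank by residues.

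The present paper extends the classification of [1] to all $n$.

- Theorem 1 decides whether any given point is critical and whether it is non-degenerate. In the non-degenerate case it gives the rank and the type. Three formulas suffice in every dimension, and for $n=3$ they reduce to the three characteristic equations for rank 2 in [1].
- Theorems 2 and 3 treat the equilibria and the pendulum motions.
- Theorem 4 gives the topology of the Liouville foliation near the whole leaf through each equilibrium.

## 2. Non-degenerate points and singular leaves

We use the terminology of [10]. Let $x$ be a critical point of corank $k$ of a momentum map $\mathcal F$. The linear combinations $f$ of the components of $\mathcal F$ with $df(x)=0$ form a $k$-dimensional space. Let $A_f$ be the linearization of $\operatorname{sgrad}f$ at $x$. Let $W$ be the tangent space to the orbit of $x$, and $W'$ its skew-orthogonal complement. The operators $A_f$ commute, vanish on $W$ and take values in $W'$. Hence their non-zero eigenvalues are those of the operators induced on $W'/W$.

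The point $x$ is *non-degenerate* if the induced operators form a Cartan subalgebra of $sp(2k,\mathbb R)$. Equivalently, they span a $k$-dimensional space, and one of them has simple spectrum. The *type* $(m_1,m_2,m_3)$ counts the imaginary pairs (centres), real pairs (saddles) and complex quadruples (foci) in this spectrum. By Vey's theorem [11], an analytic system near such a point is a product of the corresponding quadratic models and a regular factor.

A *leaf* is a connected component of a level of $\mathcal F$. Two singularities are *equivalent* if some neighbourhoods of their leaves are related by a homeomorphism taking leaves to leaves. We need two known facts about a compact leaf of an analytic system all of whose critical points are non-degenerate.

**(a)** If the orbit of a point of type $(m_1,m_2,m_3)$ is $\mathbb T^c\times\mathbb R^o$, then $m_3+c$ is the same for all points of the leaf [12, Proposition 2.6].

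**(b)** If the leaf contains only one compact orbit, it satisfies the connectedness condition of [13, §1.3], and hence the non-splitting condition. Suppose this orbit is a point of type $(m_1,m_2,0)$. Then by Zung's theorem ([12], [10, Ch. 9]) the singularity is equivalent to
$$
A^{m_1}\times(V_1\times\dots\times V_{m_2})/\mathcal G .
$$
Here $A$ is the elliptic atom and the $V_j$ are saddle atoms. The finite group $\mathcal G$ acts freely and componentwise, preserving the orientation and the function on each factor.

Let $\mathcal X=\{|x|,|y|\le1,\ |xy|<\delta\}$ be the standard cross, foliated by the levels of $xy$. The atom $B$ is $\mathcal X$ with the identifications $(\pm1,y)\sim(y,\pm1)$. The atom $C_2$ consists of two copies of $\mathcal X$, with the point $(\pm1,y)$ of each copy identified with the point $(y,\pm1)$ of the other.

The next statement is the one-vertex case of Oshemkov's combinatorial description [14].

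**Proposition 1.** *In the situation of (b), each saddle component $\alpha$ of the fixed point gives two homoclinic loops $\ell_\alpha^\pm$. For a saddle component $\beta\ne\alpha$, put $\sigma^\pm_{\alpha\beta}=1$ if the eigenlines of the component $\beta$ are orientable along the closed loop $\ell^\pm_\alpha$, and $\sigma^\pm_{\alpha\beta}=-1$ otherwise. Then the singularity is $A^{m_1}\times\mathcal X^{m_2}$ with the following gluings. The face $x_\alpha=\pm1$ is attached to the face $y_\alpha=\pm1$ by $(\pm1,y)\mapsto(y,\pm1)$ in the factor $\alpha$, and by multiplication by $\sigma^\pm_{\alpha\beta}$ in each other saddle factor $\beta$. Up to relabelling, the signs are invariants of equivalence.*

**Proof.** Cut the atoms $V_j$ equivariantly into crosses. The group preserves orientations and functions, so in suitable coordinates it maps crosses to crosses by $(x,y)\mapsto\pm(x,y)$. There is only one fixed point, so $\mathcal G$ acts simply transitively on the products of crosses. The quotient is therefore one such product, with each outgoing face in the direction $\alpha$ attached to an incoming face in the same direction. After replacing $y_\alpha$ by $-y_\alpha$ if necessary, the attaching maps have the stated form, with some signs.

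The sign in the factor $\beta$ tells whether the four half-separatrices of that factor return to themselves after one turn along $\ell^\pm_\alpha$. This is a topological property of the leaf. By Vey's theorem these separatrices are tangent to the eigenlines of the component $\beta$, so the sign is $\sigma_{\alpha\beta}^\pm$. ∎

## 3. The spectral curve and its essential points

The Lax matrix of Reyman and Semenov-Tian-Shansky [3, 4] is
$$
L(\lambda)=\lambda L_1+L_0+\lambda^{-1}L_{-1}=\begin{pmatrix}M&F\\F^T&-\widetilde M\end{pmatrix},\qquad F=\lambda E+\lambda^{-1}\Gamma .
$$
It lies in $\mathfrak g=so(n,q)=\mathfrak k\oplus\mathfrak p$, where $\mathfrak k$ is the block diagonal part and $\mathfrak p$ the off-diagonal part. All spaces are complexified when needed. With $J=\operatorname{diag}(1_n,-1_q)$ we have
$$
L(-\lambda)=JL(\lambda)J=-L(\lambda)^T .
$$
We can therefore write
$$
\det(\mu-L(\lambda))=(-1)^q\mu\,\Psi(t,u),\qquad t=\lambda^2-\mu^2,\quad u=\lambda^{-2}. \tag{3.1}
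$$

To study $u=0$, put $\varepsilon=1/\mu$, so that $u=\varepsilon^2/(1+t\varepsilon^2)$, and put $\mathcal R=(1-\varepsilon M)^{-1}$. The Schur complement of $\mu-M$ in $\mu-L$ is $-\varepsilon S$, where
$$
S=F^T\mathcal RF-\mu^2-\mu\widetilde M=t+X+\varepsilon(Y+t\widetilde M)+O(\varepsilon^2), \tag{3.2}
$$
$$
X=E^TM^2E+E^T\Gamma+\Gamma^TE,\qquad Y=E^TM^3E+E^TM\Gamma+\Gamma^TME .
$$
The matrix $X$ is real symmetric, and is the analogue of Perelomov's Lax matrix [9]. The matrix $Y$ is skew-symmetric. We have
$$
\Psi=\det(1-\varepsilon M)\det S,\qquad (\mu-L)T=\begin{pmatrix}0\\-\varepsilon S\end{pmatrix},\qquad T^*(\mu-L)=(0,\,-\varepsilon S), \tag{3.3}
$$
where $T=\binom{\varepsilon\mathcal RF}{1}$ and $T^*=(\varepsilon F^T\mathcal R,\,1)$. On each of the two sheets $\varepsilon\lambda=\pm\sqrt{1+t\varepsilon^2}$, the matrices $S,T,T^*$ are holomorphic in $(t,\varepsilon)$ near $\varepsilon=0$.

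Thus $\Psi$ is a polynomial in $t$ and $u$, and $\Psi(t,0)=\det(t+X)$. As $\lambda\to0$, the non-zero eigenvalues of $L$ are $\pm a_i/\lambda+O(1)$. It follows that
$$
\Psi=\prod_{i=1}^q(t+a_i^2u)+\mathcal F(x),\qquad \mathcal F(x)\in\mathcal V,
$$
where $\mathcal V$ is the $N$-dimensional space of polynomials in $t,u$ of degree less than $q$. The map $\mathcal F:\mathcal P\to\mathcal V$ is the momentum map. The coefficient of $t^{q-1}$ in $\mathcal F$ is $-2H$, so all levels are compact. For $P=(t,u)\in\mathbb C^2$, let $f_P$ denote the complex-valued integral $x\mapsto\Psi(P)$.

**Definition.** Put $d(P)=\dim\ker(\mu-L(\lambda))$ if $u\neq0$, and $d(P)=\dim\ker(t+X)$ if $u=0$. The point $P$ is *essential* for $x$ if $d(P)\ge2$. The set of essential points is denoted by $\mathcal E(x)$.

The number $d(P)$ does not depend on the choice of signs of $\lambda$ and $\mu$. On the hyperbola $tu=1$ we have $\mu=0$. There $d(P)$ is odd, because $JL$ is skew-symmetric of odd order.

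Put $\varphi(t)=\Psi(t,1/t)$. Table 1 divides the points into three kinds and defines a number $\Delta(P)$ for each kind.

*Table 1*

| Kind | Position of $P$ | Local coordinates | $\Delta(P)$ |
|---|---|---|---|
| 1 | $u=0$ | $(t,\varepsilon)$ | $-8\,\Psi_u\Psi_{tt}$ |
| 2 | $u(1-tu)\ne0$ | $(\lambda,\mu)$ | $4u(1-tu)(\Psi_{tu}^2-\Psi_{tt}\Psi_{uu})$ |
| 3 | $tu=1$ | $(\lambda,\mu)$ | $2t^2\,\Psi_t\,\varphi''(t)$ |

We shall see that an essential point is a singular point of the curve $\Psi=0$, or a point of tangency with the line $u=0$ or with the hyperbola. The condition $\Delta\neq0$ then means a node for kind 2, and a simple tangency at a smooth point for kinds 1 and 3.

We need three formulas for Hamiltonian vectors.

**Lemma 1.** *(i) Let $D_0\in\mathfrak k$ and $D_1\in\mathfrak p$ satisfy $[D_0,L_0]+[D_1,L_{-1}]\in[L_1,\mathfrak p]$. There is $\widehat D\in\mathfrak k$, commuting with $L_1$, such that the Hamiltonian vector of $\langle D_0,dL_0\rangle+\langle D_1,dL_{-1}\rangle$ is*
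$$
\dot L=[L_0,D_0]+[L_{-1},D_1]+\lambda^{-1}[L_{-1},D_0]-[L,\widehat D]. \tag{3.4}
$$
*If this vector is zero, then $[D_0,L_1]=[D_1,L_{-1}]=0$.*

*(ii) Let $Z\in\mathfrak g$ commute with $L(\nu)$. The Hamiltonian vector of $\langle Z,dL(\nu)\rangle$ is*
$$
\dot L(\lambda)=\Big[L(\lambda),\ \frac\nu2\Big(\frac Z{\nu-\lambda}+\frac{JZJ}{\nu+\lambda}\Big)-\widehat D\Big]. \tag{3.5}
$$

*(iii) Let $Z$ be symmetric, with $XZ=-t_0Z$. Along the Hamiltonian vector of $\frac12\operatorname{tr}(Z\,dX)$ we have $\dot X=[Z,Y+t_0\widetilde M]$.*

**Proof.** (i) The centralizer of $L_1$ in $\mathfrak k$ is $\mathfrak c=\{\operatorname{diag}(EQE^T,Q):Q\in so(q)\}$. Its orthogonal complement in $\mathfrak k$ is the set of all matrices of the same form as $L_0$.

Write $D_0=\widehat D+\operatorname{diag}(\omega,0)$ with $\widehat D\in\mathfrak c$, and let $-V$ be the upper right block of $D_1$. The covector equals $\langle\omega,dM\rangle+\operatorname{tr}(V^Td\Gamma)$, and the upper blocks of (3.4) are exactly (1.3). By the hypothesis, the $\mathfrak k$-part of (3.4) is orthogonal to $\mathfrak c$. So its lower right block is $-E^T\dot ME$, as required.

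If the vector is zero, then $\omega\Gamma=0$. Since $\omega$ is skew-symmetric and $\Gamma$ has rank $n-1$, we get $\omega=0$. Hence $D_0=\widehat D$, and then $[L_{-1},D_1]=0$.

(ii) Let $Z=Z_{\mathfrak k}+Z_{\mathfrak p}$. The two components of $[L(\nu),Z]=0$ are
$$
[L_0,Z_{\mathfrak k}]+\nu^{-1}[L_{-1},Z_{\mathfrak p}]=-\nu[L_1,Z_{\mathfrak p}],\qquad
[L_0,Z_{\mathfrak p}]+\nu[L_1,Z_{\mathfrak k}]=-\nu^{-1}[L_{-1},Z_{\mathfrak k}].
$$
So (i) applies with $D_0=Z_{\mathfrak k}$ and $D_1=Z_{\mathfrak p}/\nu$. By these two relations, both (3.4) and (3.5) equal
$$
-\nu[L_1,Z_{\mathfrak p}]+\lambda^{-1}[L_{-1},Z_{\mathfrak k}]-[L,\widehat D].
$$

(iii) Put $\widehat Z=EZE^T$ and $\widehat\Gamma=\Gamma E^T$. In (1.3) we have $\omega=-\widehat ZM-M\widehat Z$ and $V=EZ$. Therefore
$$
\dot M=\widehat Z(M^2+\widehat\Gamma^T)-(M^2+\widehat\Gamma)\widehat Z,\qquad \dot\Gamma=(\widehat ZM+M\widehat Z)\Gamma .
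$$
Substitution gives $\dot X=[Z,Y]+\widetilde MZX-XZ\widetilde M$. It remains to use $XZ=ZX=-t_0Z$. ∎

The gradient of a spectral invariant of $L(\nu)$ commutes with $L(\nu)$. So (3.5) also recovers the involutivity of the components of $\mathcal F$.

## 4. Classification of critical points

**Theorem 1.** *Let $n\ge3$ and $x\in\mathcal P$.*

1. *The point $x$ is critical if and only if $\mathcal E(x)\neq\varnothing$.*
2. *A critical point $x$ is non-degenerate if and only if $\Delta(P)\ne0$ for all $P\in\mathcal E(x)$.*
3. *In that case its corank is $|\mathcal E(x)|$. Each real essential point gives a centre if $\Delta<0$ and a saddle if $\Delta>0$. Each pair of conjugate non-real essential points gives a focus.*

The proof rests on two propositions. We write $A_P$ for $A_{f_P}$.

**Proposition 2.** *Let $P\in\mathcal E(x)$. Then $df_P(x)=0$, and the characteristic polynomial of $A_P$ is $\rho^{2N-2}(\rho^2-\Delta(P))$. In the local coordinates of Table 1, the function $\Psi$ has a critical zero at $P$, which is non-degenerate exactly when $\Delta(P)\neq0$. If $Q\ne P$ is also essential, then $A_PA_Q=0$.*

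**Proof.** Let $\mathcal M(y)$ be an analytic family of square matrices. Let the columns of $\psi$ and the rows of $\psi^*$ be bases of the right and left kernels of $\mathcal M(0)$, of dimension $d$. The Schur complement formula gives
$$
\det\mathcal M(y)=c\det\big(\psi^*\,d\mathcal M(y)\,\psi\big)+O(|y|^{d+1}),\qquad c\ne0 .
$$
We apply this to $\mu-L$ or to $S$, varying both $x$ and $P$. Suppose $d(P)$ exceeds its least value, which is 2 for kinds 1 and 2, and 3 for kind 3. Then $\Psi$ vanishes to order at least three, so $A_P=0$ and $\Delta(P)=0$.

Otherwise, the quadratic part of $f_P$ is a quadratic form in a $d\times d$ matrix $\xi$ of covectors. Thus $A_P=v\circ\xi$, where $v$ sends a matrix to a Hamiltonian vector. The operator $\mathcal B=\xi\circ v$ on matrices has the same non-zero eigenvalues as $A_P$, with the same multiplicities. We compute $\mathcal B$ for each kind. Below, $\xi^\#$ is the adjugate of $\xi$, and $\mathbf j=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

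*Kind 1.* Let $P=(t_0,0)$, and let $\psi$ be a real orthonormal basis of $\ker(t_0+X)$. Put $\xi=\psi^TdX\,\psi$ and $y\mathbf j=\psi^T(Y+t_0\widetilde M)\psi$. By (3.2) and (3.3), the quadratic part of $\Psi$ is
$$
c\,[\det(\delta t+\xi)+y^2\varepsilon^2].
$$
Hence $\Psi_{tt}=2c$ and $\Psi_u=cy^2$. Lemma 1(iii) with $Z=2c\,\psi\xi^\#\psi^T$ gives $\mathcal B\xi=2cy[\xi^\#,\mathbf j]$. On symmetric matrices this operator has eigenvalues $0,\pm4icy$, and $-16c^2y^2=\Delta(P)$.

For the other two kinds, let $\lambda=\nu$ at $P$ and put
$$
\xi=\psi^*dL(\nu)\psi,\qquad \Pi_0=\psi^*\psi,\qquad \Pi_1=\psi^*L'(\nu)\psi .
$$
For a $d\times d$ matrix $C$, put $K=\psi C\psi^*$ and $Z=JK^TJ-K$. Then $Z\in\mathfrak g$ commutes with $L(\nu)$, and $\operatorname{tr}(C\xi)=\langle Z,dL(\nu)\rangle$. Letting $\lambda\to\nu$ in (3.5), we find that $\xi$ takes on the Hamiltonian vector of this covector the value
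$$
-\tfrac\nu2\,\psi^*[L'(\nu),Z]\psi . \tag{4.1}
$$

*Kind 2.* The quadratic part of $\Psi$ is $c\det(\delta\mu\,\Pi_0-\delta\lambda\,\Pi_1-\xi)$, so $C=c\xi^\#$. The matrix $JK^TJ$ is built from eigenvectors with eigenvalue $-\mu\neq\mu$, and it drops out of (4.1). Thus
$$
\mathcal B\xi=\tfrac{\nu c}2(\Pi_1\xi^\#\Pi_0-\Pi_0\xi^\#\Pi_1).
$$
The asserted formula for the spectrum is a polynomial identity in $\Pi_0,\Pi_1$. We may therefore assume $\Pi_0$ invertible, and then $\Pi_0=1$ after a change of basis. Now $\mathcal B\xi=-\frac{\nu c}2[\Pi_1,\xi]$. If $\pi_1,\pi_2$ are the eigenvalues of $\Pi_1$, those of $\mathcal B$ are $0,0,\pm\rho$, where
$$
\rho^2=\tfrac14\nu^2c^2(\pi_1-\pi_2)^2=\tfrac14\nu^2(\Psi_{\lambda\mu}^2-\Psi_{\lambda\lambda}\Psi_{\mu\mu}).
$$
Since $\partial(t,u)/\partial(\lambda,\mu)=-4\mu\lambda^{-3}$ and $\mu^2\lambda^{-4}=u(1-tu)$, this equals $\Delta(P)$.

*Kind 3.* Take $\psi^*=\psi^TJ$. Then $\Pi_0$ is symmetric, while $\Pi_1$ and $\xi$ are skew-symmetric. Let $\vec b$ be the axial vector of $\xi+\delta\lambda\,\Pi_1$. After division by $\mu$, the quadratic part of $\Psi$ is
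$$
c\,(\mu^2\det\Pi_0+\vec b^{\,T}\Pi_0\vec b\,).
$$
Here $C$ is skew-symmetric and $Z=-2K$, so (4.1) equals $\nu(\Pi_1C\Pi_0-\Pi_0C\Pi_1)$. As before we may assume $\Pi_0=1$. Then $C=-c\xi$ and $\mathcal B\xi=-c\nu[\Pi_1,\xi]$. The eigenvalues are $0,\pm\rho$, where
$$
\rho^2=-\tfrac14\nu^2\Psi_{\lambda\lambda}\Psi_{\mu\mu}.
$$
Substituting $\nu^2=t$, $\Psi_{\lambda\lambda}=4t\varphi''$ and $\Psi_{\mu\mu}=-2\Psi_t$ gives $\Delta(P)$.

In each case $\Delta(P)$ is a non-zero multiple of the Hessian determinant of $\Psi$ in the local coordinates.

It remains to prove that $A_PA_Q=0$, for which it suffices that $\xi_P$ vanish on the image of $A_Q$. If both points lie on $u=0$, this follows from Lemma 1(iii), because $Z\psi_P=0$. Otherwise, since the operators commute, we may assume $u_Q\neq0$. The image of $A_Q$ then consists of vectors $\dot L=[L,U(\lambda)]$ of the form (3.5). The matrix $U$ is holomorphic away from $\pm\nu$, including at infinity. There are three cases.

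- If $u_P\ne0,u_Q$, then $\psi_P^*[L,U]\psi_P=0$.
- If $u_P=u_Q$, use the same $\nu$ for both points. Then $\mu_P\neq\pm\mu_Q$, so $Z\psi_P=0$ and $\psi_P^*Z=0$. Hence (4.1) vanishes for $\psi=\psi_P$.
- If $u_P=0$, then (3.3) gives $\varepsilon\dot S=T^*\dot LT$, and so $\dot S=S\,(0,1)UT-T^*U\binom01S$. At $\varepsilon=0$ this yields $\psi_P^T\dot X\psi_P=0$. ∎

**Proposition 3.** *Suppose $\Delta(P)\ne0$ for all $P\in\mathcal E(x)$. Let $\gamma$ be a linear functional on $\mathcal V$ with $d(\gamma\circ\mathcal F)(x)=0$. Then $\gamma$ is a linear combination of the evaluations at the essential points.*

**Proof.** Let $R=\sum R_k(u)t^k\in\mathcal V$ vanish on $\mathcal E(x)$. We must show that $\gamma(R)=0$.

Choose polynomials $c_k(\lambda^2)$ so that, on all of $\mathcal V$, the value $\gamma(R)$ is the constant term of $\sum c_kR_k$ as a Laurent polynomial in $\lambda$. By (3.1), the coefficient $\Psi_k$ of $t^k$ is an invariant polynomial of the matrix $L(\lambda)$, with coefficients polynomial in $\lambda^2$. Let $D(\lambda)=\sum D_j\lambda^j$ be the gradient of $\sum c_k\Psi_k$ at $L(\lambda)$. Then
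$$
[D,L]=0,\qquad D(-\lambda)=JD(\lambda)J,\qquad d(\gamma\circ\mathcal F)=\langle D_0,dL_0\rangle+\langle D_1,dL_{-1}\rangle .
$$
The constant term of $[D,L]=0$ is the hypothesis of Lemma 1(i). So $[D_0,L_1]=[D_1,L_{-1}]=0$.

Put $D_+=\sum_{j>0}D_j\lambda^j$ and $D_-=D-D_+$. The expression $[D_+,L]=-[D_-,L]$ contains only the powers $\lambda^0$ and $\lambda^1$, and we have just shown that both coefficients vanish. Hence $D_+$ and $D_-$ commute with $L$ separately.

For all but finitely many $\lambda$ the spectrum of $L(\lambda)$ is simple, because it is simple near $\lambda=0$. For a matrix function $U$ commuting with $L$, let $\eta$ be its eigenvalue on the eigenvector of $L$ with eigenvalue $\mu$. Put
$$
\Theta_U=\sum_{\mu:\ \Psi=0}\frac{\eta R}{\Psi_\mu}\,\frac{d\lambda}\lambda .
$$
For fixed generic $\lambda$, vary $L(\lambda)$ inside its Cartan subalgebra so that $\delta\Psi=R$. Then $\delta\mu=-R/\Psi_\mu$, and
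$$
\sum c_kR_k=\langle D,\delta L\rangle=\tfrac12\sum\eta R/\Psi_\mu .
$$
Therefore $2\gamma(R)=\operatorname{res}_0\Theta_D$. As $\lambda\to0$ we have $R=O(\lambda^{2-2q})$, while $\Psi_\mu$ has exact order $\lambda^{1-2q}$. So $\Theta_{D_+}$ is regular at $0$, and
$$
2\gamma(R)=\operatorname{res}_0\Theta_{D_-} .
$$
By the residue theorem, it is enough to show that $\Theta_{D_-}$ has no other pole.

Let $\lambda_0\ne0,\infty$, and let $(\lambda_0,\mu_0)$ lie on the curve $\Psi=0$. We claim that, near this point, $\eta R$ is the restriction to the curve of a holomorphic function $\Phi(\lambda,\mu)$.

- If the point is not essential, a column of the adjugate of $\mu-L$ is a non-vanishing holomorphic eigenvector. This gives such an extension of $\eta$.
- If the point is essential, it is a node by Proposition 2. On each of the two smooth branches, $\eta$ is bounded and hence holomorphic. The function $\eta R$ vanishes at the node on both branches, so it extends.

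The terms of the sum with $\mu$ near $\mu_0$ therefore add up to $\frac1{2\pi i}\oint\Phi\,d\mu/\Psi$, which is holomorphic in $\lambda$.

At infinity put $\zeta=1/\lambda$. Then $\mu=\pm\lambda\sqrt{1-t\zeta^2}$, where $t$ runs over the roots of $\Psi(t,\zeta^2)$, and
$$
\Theta_{D_-}=\sum_\pm\pm\sum_t\frac{\eta R}{2\sqrt{1-t\zeta^2}\;\Psi_t}\,d\zeta .
$$
The matrix $D_-$ is holomorphic in $\zeta$. At a non-essential point, applying $T$ to a suitable column of the adjugate of $S$ gives a non-vanishing holomorphic eigenvector. An essential point is a node in the coordinates $(t,\zeta)$. The preceding argument thus applies on both sheets, and $\Theta_{D_-}$ is regular at infinity. ∎

**Proof of Theorem 1.** Up to a constant, $f_P$ is a non-trivial complex combination of the components of $\mathcal F$. So Proposition 2 shows that $x$ is critical if $\mathcal E(x)\neq\varnothing$. Proposition 3 gives the converse.

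Suppose $\Delta(P)=0$ for some essential $P$. Then $A_P$ is nilpotent. At a non-degenerate point, a non-trivial combination with zero differential induces a non-zero element of a complexified Cartan subalgebra, and such an element is never nilpotent. Hence $x$ is degenerate.

Now suppose $\Delta(P)\neq0$ for all essential $P$. Since $A_PA_Q=0$ for $P\neq Q$, the spectrum of $\sum c_PA_P$ consists of the numbers $\pm c_P\sqrt{\Delta(P)}$ and zeros. In particular, the evaluations at the essential points are linearly independent. By Proposition 3 the corank is $k=|\mathcal E(x)|$.

The combination $\sum c_Pf_P$ is real when $c_{\bar P}=\bar c_P$. A generic real combination has $2k$ distinct non-zero eigenvalues. This proves non-degeneracy, and the list of eigenvalues gives the type. ∎

**Remark.** For $n=3$, in the notation of [1],
$$
\Psi=(t+a^2u)(t+b^2u)-2ht-2gu+h^2-k .
$$
Real essential points of kinds 1, 2, 3 correspond to the subsystems $\mathcal M_1,\mathcal M_2,\mathcal M_3$. The three values of $\Delta$ are
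$$
-8f^2,\qquad 4r^4u(1-tu),\qquad 4\tau s^{-3}\big[s^4-(p^2-\tau)s^2+a^2b^2\big].
$$
In the second, $u=-2m$ and $1-tu=\ell^2$. In the third, $s=t$. Up to the normalization of the integrals and of time, these are the characteristic equations of [1, §6].

## 5. Types of the fixed points

For $I\subset\{1,\dots,q\}$, put $b_i=a_i$ if $i\in I$ and $b_i=-a_i$ otherwise. Let $c_I$ be the point
$$
M=0,\qquad \Gamma=\Gamma_I=-E\operatorname{diag}(b_1,\dots,b_q).
$$

**Theorem 2.** *The points of rank 0 are the $2^{n-1}$ points $c_I$. All of them are non-degenerate. The type of $c_I$ is $(N-k_I,k_I,0)$, where $k_I=\sum_{i\in I}(n-i)$.*

**Proof.** At an equilibrium, $M=0$ and $\Gamma E^T$ is symmetric. Its square is $\operatorname{diag}(a_1^2,\dots,a_q^2,0)$, which has simple spectrum. So $\Gamma E^T$ is diagonal, and the equilibrium is one of the $c_I$.

At $c_I$, the matrix $L$ annihilates $(e_n,0)$ and has eigenvectors $(e_k,\pm e_k)$ with eigenvalues $\pm(\lambda-b_k/\lambda)$. We call the span of these two vectors the $k$-th block. Thus
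$$
\Psi=\prod_k\Lambda_k,\qquad \Lambda_k=t-2b_k+b_k^2u .
$$
For each of the $N$ sets $\alpha=\{i,j\}$, $1\le i\le j\le q$, put
$$
z_\alpha=\tfrac12(b_i+b_j)\ne0,\qquad P_\alpha=(b_ib_j/z_\alpha,\ 1/z_\alpha).
$$
We have $\Lambda_k(P_\alpha)=(b_k-b_i)(b_k-b_j)/z_\alpha$. So $P_\alpha$ lies only on the lines $\Lambda_k=0$ with $k\in\alpha$.

For a pair $i<j$, the point $P_\alpha$ is a transversal intersection of two real lines, and $1-tu=(b_i-b_j)^2/(4z_\alpha^2)>0$ there. For a singleton $\{i\}$, it is the point where the line $\Lambda_i=0$ touches the hyperbola. If $\Psi=c\Lambda_i$, then $\Delta=4c^2b_i$ at this point. In both cases $\Delta(P_\alpha)$ has the sign of $z_\alpha$.

The curve has no other singular points or tangencies. All the $P_\alpha$ are essential for $c_I$, as the eigenvectors show. By (1.2), $z_\alpha>0$ exactly when $\min\alpha\in I$, and there are $n-i$ sets with minimum $i$. Now apply Theorem 1. ∎

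The number $k_I$ takes every value from $0$ to $N$. By Vey's theorem, every type $(m_1,m_2,0)$ with $0<m_1+m_2\le N$ therefore occurs near some equilibrium.

## 6. Pendulum singularities of rank 1

Fix $I$ and $\alpha=\{i,j\}$. Let $\mathbf j_\alpha$ generate the rotations of the plane $(e_i,e_j)$ if $i<j$, and of the plane $(e_i,e_n)$ if $i=j$. The cylinder
$$
\mathcal L_{\alpha,I}:\qquad M=p\,\mathbf j_\alpha,\qquad \Gamma=e^{\theta\mathbf j_\alpha}\Gamma_I
$$
is invariant under (1.1). It carries a pendulum with the integral $\kappa=p^2+2z_\alpha\cos\theta$. For $k\notin\alpha$ define
$$
u_{kij}=\frac{\kappa-2b_k+b_i-b_j}{(b_i-b_k)(b_j+b_k)} .
$$
If $i<j$, let $t_1,t_2$ be the roots of $t^2-\kappa t+b_ib_j$.

**Theorem 3.** *A point of $\mathcal L_{\alpha,I}$ other than an equilibrium has rank 1. It is degenerate exactly in the following cases:*

- *for some $k\notin\alpha$, one of the numbers $u_{kij},u_{kji}$ equals $0$, or equals $2/(b_k+b_l)$ for some $l\notin\alpha$ (possibly $l=k$);*
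- *$i<j$ and $\kappa^2=4b_ib_j$.*

*Otherwise, its type is given by the following $N-1$ numbers: the $z_\beta$ with $\beta\cap\alpha=\varnothing$; the $u_{kij}$ with $k\notin\alpha$; and, if $i<j$, also the $u_{kji}$ and $t_1,t_2$. A negative number gives a centre, a positive one gives a saddle, and a non-real pair $t_1,t_2$ gives a focus.*

**Proof.** The blocks of $L$ with $k\notin\alpha$ are the same as at $c_I$. The only variable block is $L_\alpha$. It acts on the sum of the $i$-th and $j$-th blocks if $i<j$, and on the sum of the $i$-th block and the line through $(e_n,0)$ if $i=j$. For real $\lambda$ put
$$
w=\lambda-z_\alpha e^{\mathrm i\theta}/\lambda .
$$
Then
$$
O^{-1}L_\alpha O=L^\perp+pK_0+(\operatorname{Re}w)K_1+(\operatorname{Im}w)K_2 , \tag{6.1}
$$
with the following matrices. For $i<j$,
$$
O=\begin{pmatrix}e^{\theta\mathbf j/2}&0\\0&e^{\theta\mathbf j/2}\end{pmatrix},\quad
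K_0=\begin{pmatrix}\mathbf j&0\\0&-\mathbf j\end{pmatrix},\quad
K_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
K_2=\begin{pmatrix}0&\mathbf j\\-\mathbf j&0\end{pmatrix}.
$$
The matrix $L^\perp$ has zero diagonal blocks, and both its off-diagonal blocks equal $\frac{b_j-b_i}{2\lambda}\operatorname{diag}(1,-1)$. It commutes with $K_0,K_1,K_2$. For $i=j$ we have $O=1$, $L^\perp=0$ and $K_0=\operatorname{diag}(\mathbf j,0)$. The matrices $K_1,K_2$ are then the elements of $\mathfrak p$ with upper right columns $(1,0)^T$ and $(0,1)^T$. In both cases
$$
[K_0,K_1]=|\alpha|K_2,\qquad [K_0,K_2]=-|\alpha|K_1,\qquad [K_2,K_1]=|\alpha|K_0 . \tag{6.2}
$$

The eigenvalues of $L_\alpha$ are $\pm\sqrt{|w|^2-p^2}\pm\frac{b_i-b_j}{2\lambda}$, together with $0$ if $i=j$. Hence $\Psi=Q\prod_{k\notin\alpha}\Lambda_k$, where
$$
Q=t+b_i^2u-\kappa\quad(i=j),\qquad Q=(t+b_ib_ju-\kappa)^2-(b_i-b_j)^2(1-tu)\quad(i<j).
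$$
On the line $\Lambda_k=0$ we have $1-tu=(1-b_ku)^2$. It follows that the zeros of $Q$ on this line are at $u=u_{kij}$ and $u=u_{kji}$. For $i<j$ they coincide only if they equal $1/b_k$. For $i<j$, the conic $Q=0$ touches the hyperbola at $t=t_1,t_2$. If $\Psi=cQ$, then at these two points
$$
\Delta=4c^2(b_i-b_j)^2\,t\,(1-b_ib_j/t^2)^2 .
$$

These intersection and tangency points, and the $P_\beta$ with $\beta\cap\alpha=\varnothing$, are all essential. Indeed, at an intersection the kernel contains vectors from two different blocks. At a tangency, a $J$-skew block of even order is singular, so its kernel has dimension at least two.

In the listed exceptional cases, one of these points has $\Delta=0$. It is a singular point on $u=0$ or on the hyperbola, a triple point, or a higher tangency. Outside these cases the $N-1$ points are distinct and $\Delta\neq0$ at each of them. At the real ones, $\Delta$ has the sign of the corresponding number in the statement.

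Any further essential point would be a singular point of $Q=0$, or a further tangency of this curve. The formulas for $Q$ show that such a point exists only for $\kappa=\pm2z_\alpha$. Then $\Psi$ is the polynomial of an equilibrium, so $\Delta\neq0$ at this point too. If it were essential, the rank would be 0. Theorem 1 now gives the assertions on degeneracy and type.

Finally, the rank is 1 for all but finitely many values of $\kappa$. By continuity it is at most 1 on the whole cylinder, and $dH\ne0$ away from the equilibria. ∎

In particular, focus singularities occur in every dimension: take $i<j$, $b_ib_j>0$ and a generic $\kappa$ with $\kappa^2<4b_ib_j$. For $n=3$ the theorem gives the exceptional energies found in [1]:
$$
2a,\quad \pm2b,\quad \frac{3a^2+b^2}{2a},\quad \frac{a^2+3b^2}{2b},\quad \pm2\sqrt{ab}.
$$

## 7. Singular leaves through the fixed points

Let $\mathcal H_I=\{\alpha:\min\alpha\in I\}$ be the set of saddle components of $c_I$. It contains $|I|$ singletons and $v_I=\sum_{i\in I}(n-1-i)$ pairs. We make it a directed graph by the rule
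$$
\alpha\to\beta\quad\Longleftrightarrow\quad |\alpha|=2,\quad |\alpha\cap\beta|=1,\quad z_\beta>z_\alpha .
$$
This graph depends only on $n$ and $I$.

Let $\iota$ be the involution of $B$ or $C_2$ acting by $(x,y)\mapsto(-x,-y)$ on each cross. Let $\tau$ be the involution of $C_2$ exchanging its two crosses. Assign a factor $B$ to each singleton in $\mathcal H_I$, and a factor $C_2$ to each pair.

**Theorem 4.** *The singularity at the leaf through $c_I$ is equivalent to*
$$
A^{N-k_I}\times\big(B^{|I|}\times C_2^{\,v_I}\big)\big/\mathbb Z_2^{\,v_I}.
$$
*The group has one generator for each pair $\alpha\in\mathcal H_I$. This generator acts by $\tau$ on the factor $\alpha$, by $\iota$ on every factor $\beta$ with $\alpha\to\beta$, and trivially on the other factors. The $2^{n-1}$ singularities obtained in this way are pairwise inequivalent.*

**Proof.** All points of the leaf have the same polynomial $\Psi$, so their essential points are among the $P_\beta$. These are real and have $\Delta\ne0$. By Theorem 1, all critical points of the leaf are non-degenerate and have no focus components. By (a), every orbit in the leaf is diffeomorphic to some $\mathbb R^o$. Since $\Psi$ determines $I$, the only compact orbit is $c_I$. Proposition 1 thus applies, and we have to find the signs.

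For $\alpha\in\mathcal H_I$, the loops $\ell_\alpha^\pm$ are the two separatrices of the pendulum $\mathcal L_{\alpha,I}$:
$$
p=\pm2\sqrt{z_\alpha}\,\sin(\theta/2),\qquad 0\le\theta\le2\pi .
$$
Indeed, by the proof of Theorem 3, all $P_\beta$ with $\beta\neq\alpha$ are essential along them.

On these loops $|w|^2-p^2=w_0^2$, where $w_0=\lambda-z_\alpha/\lambda$. Take a real $\lambda\ne0$ with $\lambda^2\ne z_\alpha$. Define continuous functions $s(\theta)$ and $\chi(\theta)$ by
$$
p=w_0\sinh s,\qquad w=w_0e^{\mathrm i\chi}\cosh s,\qquad \chi(0)=0 .
$$
Put
$$
g(\theta,\lambda)=O\,\exp(\chi K_0/|\alpha|)\,\exp(sK_2/|\alpha|),
$$
extended by the identity outside the block $L_\alpha$. This is a real matrix in $O(n,q)$. By (6.1) and (6.2),
$$
L(\lambda)=g\,L_c(\lambda)\,g^{-1},
$$
where $L_c$ is the Lax matrix at $c_I$.

We have $g(0,\lambda)=1$ and $s(2\pi)=0$. The circle described by $w$ encloses the origin exactly when $\lambda^2<z_\alpha$. So $\chi(2\pi)=2\pi$ in that case, and $\chi(2\pi)=0$ otherwise. For a singleton, $O=1$ and $\exp(2\pi K_0)=1$. For a pair, $O(2\pi)=-1$ and $\exp(\pi K_0)=-1$. On the block $L_\alpha$ we obtain
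$$
g(2\pi,\lambda)=\begin{cases}-1,&|\alpha|=2\ \text{ and }\ \lambda^2>z_\alpha,\\ \phantom{-}1,&\text{otherwise.}\end{cases} \tag{7.1}
$$

Now let $\beta\in\mathcal H_I$ with $\beta\neq\alpha$, and put $\nu=\sqrt{z_\beta}$. At $c_I$, take a basis $\psi_c$ of the kernel at $P_\beta$ consisting of vectors $(e_k,\pm e_k)$ with $k\in\beta$, together with $(e_n,0)$ if $\beta$ is a singleton. Choose $\psi_c^*$ in the same way, as in Proposition 2. In this basis $\Pi_0^{-1}\Pi_1$ is diagonal, and $\mathcal B$ acts on $\Pi_0^{-1}\xi$ as a multiple of the commutator with it.

Hence, for $\beta=\{k,l\}$, an eigenfunctional of $\mathcal B$ with eigenvalue $\sqrt{\Delta(P_\beta)}$ is an entry of $\xi$ coupling the $k$-th block with the $l$-th. For $\beta=\{k\}$, it is an entry coupling the $k$-th block with $(e_n,0)$. Call this entry $\xi_\beta$. It is a real eigencovector of $A_{P_\beta}$, and it is non-zero because the eigenvalue is non-zero.

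Suppose first that $z_\beta\neq z_\alpha$. Transport the bases along the loop by $\psi=g\psi_c$ and $\psi^*=\psi_c^*g^{-1}$, with $\lambda=\nu$. Since $L'=gL_c'g^{-1}+[g'g^{-1},L]$, the matrices $\Pi_0$ and $\Pi_1$ stay constant. The quadratic part of $\Psi$ at $P_\beta$ is fixed, so the constant $c$ and the operator $\mathcal B$ stay constant too. Thus $\xi_\beta$ is a continuous non-vanishing eigencovector for $0\le\theta\le2\pi$.

By (7.1), it returns with the opposite sign exactly when $\alpha$ is a pair, $z_\beta>z_\alpha$, and exactly one of the two coupled vectors lies in the block $L_\alpha$. This is the condition $\alpha\to\beta$.

If $z_\beta=z_\alpha$, then $\alpha$ and $\beta$ are disjoint and are not both singletons. The kernel at $P_\beta$ then lies outside the block $L_\alpha$. The bases can be taken constant, and the sign is $+1$.

We have proved that, on both loops,
$$
\sigma^\pm_{\alpha\beta}=-1\quad\Longleftrightarrow\quad\alpha\to\beta .
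$$

Consider now the model in the statement. The involutions $\tau$ and $\iota$ commute, and both $\tau$ and $\tau\iota$ act freely on $C_2$. So the group acts freely. The product of one cross from each factor is a fundamental domain. Its faces in a direction $B$ are glued with all signs equal to $+1$. Its faces in a direction $\alpha$ of type $C_2$ are glued by the generator of $\alpha$, which gives the sign $-1$ exactly for $\alpha\to\beta$. By Proposition 1, the model is equivalent to our singularity.

Finally, Proposition 1 shows that the directed graph $\mathcal H_I$ is an invariant of equivalence. A pair $\{i,j\}\in\mathcal H_I$ with $i<j$ always has an arrow to $\{i\}$. So the vertices without outgoing arrows are exactly the singletons $\{i\}$, $i\in I$. The arrows into $\{i\}$ come from the pairs $\{i,j\}$ with $|b_j|<b_i$, that is, with $j>i$. There are $n-1-i$ of them. The graph therefore determines $I$. ∎

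For $n=3$ the theorem gives the four singularities listed in [1]:
$$
A^3,\qquad A^2\times B,\qquad A\times(B\times C_2)/\mathbb Z_2,\qquad (B^2\times C_2)/\mathbb Z_2 .
$$
The first new case, $n=4$, has six degrees of freedom and is shown in Table 2.

*Table 2*

| $I$ | Type of $c_I$ | Neighbourhood of the leaf |
|---|---|---|
| $\varnothing$ | $(6,0,0)$ | $A^6$ |
| $\{3\}$ | $(5,1,0)$ | $A^5\times B$ |
| $\{2\}$ | $(4,2,0)$ | $A^4\times(B\times C_2)/\mathbb Z_2$ |
| $\{2,3\}$ | $(3,3,0)$ | $A^3\times(B^2\times C_2)/\mathbb Z_2$ |
| $\{1\}$ | $(3,3,0)$ | $A^3\times(B\times C_2^2)/\mathbb Z_2^2$ |
| $\{1,3\}$ | $(2,4,0)$ | $A^2\times(B^2\times C_2^2)/\mathbb Z_2^2$ |
| $\{1,2\}$ | $(1,5,0)$ | $A\times(B^2\times C_2^3)/\mathbb Z_2^3$ |
| $\{1,2,3\}$ | $(0,6,0)$ | $(B^3\times C_2^3)/\mathbb Z_2^3$ |

Each of these leaves has a single compact orbit. By the theorem of Kudryavtseva and Oshemkov [13], all the singularities in Theorem 4 are therefore structurally stable under real-analytic integrable perturbations.

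## 8. Conclusion

In every dimension, the critical points of the Kovalevskaya top are governed by the position of a plane curve of degree $n-1$ relative to a fixed line and a fixed conic. The three four-dimensional critical subsystems known for $n=3$ correspond to tangency with the line, to a node, and to tangency with the conic. No further kinds of essential points appear as $n$ grows. The resulting criterion of non-degeneracy is necessary and sufficient, and it requires no explicit solutions of the critical subsystems. The leaves through the equilibria are determined by the order of the numbers $b_i$.

We have not given normal forms at the degenerate points. For $n\ge4$, we also leave open which types with several focus components are realized.
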